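\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bsalpha}{{\boldsymbol \alpha}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bk}{{\bf k}}
\newenvironment{proof}{\begin{trivlist}
    \item[\hskip\labelsep{\it Proof.}]}{$\hfill\Box$\end{trivlist}}

\title{A Short Proof for Optimal Vandermonde Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hofer and Niederreiter constructed Vandermonde nets over $\FF_q$ with quality parameter $t=0$ in every dimension $s\le q+1$. This note proves their theorem by an induction of a few lines. Multiplication by a single field element exchanges one row of a generating matrix for one more row of the first generating matrix, and repeating this step leads to a power basis. The proof needs no divisibility of polynomials, partial fractions, or valuations. As a supplement, their existence theorem for a small quality parameter in arbitrary dimensions is derived, in a slightly stronger form, from a greedy argument.
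\end{abstract}

\section{Introduction and basic definitions} \label{sein}

This note concerns the Vandermonde nets of Hofer and Niederreiter~\cite{HN}, a family of point sets in $[0,1)^s$ built from powers of elements of a finite field. The main result of their paper, \cite[Theorem~4]{HN}, exhibits such nets with the best possible quality parameter, and our aim is a simpler proof of it. General background on digital nets is provided by the books~\cite{DP10} and~\cite{N92}.

Throughout, $q$ is a prime power, $m,s\in\NN$, and the elements of $\FF_q$ are matched with the digits $0,1,\ldots,q-1$ by a fixed bijection. Matrices $C^{(1)},\ldots,C^{(s)}\in\FF_q^{m\times m}$, the \emph{generating matrices}, assign a point of $[0,1)^s$ to each column vector $\bb\in\FF_q^m$: the entries of $C^{(i)}\bb$ are the $m$ digits in base $q$ of its $i$th coordinate. For $\bd=(d_1,\ldots,d_s)\in\NN_0^s$ we write $|\bd|=d_1+\cdots+d_s$.

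\begin{defi} \label{dedn} {\rm
Let $t$ be an integer with $0\le t\le m$. These $q^m$ points form a \emph{digital $(t,m,s)$-net over} $\FF_q$ if, whenever $|\bd|=m-t$, the first $d_i$ rows of $C^{(i)}$ for $1\le i\le s$, taken together, are linearly independent. One calls $t$ the \emph{quality parameter}.}
\end{defi}

We now identify $\FF_q^m$ with $\FF_{q^m}$ by means of any $\FF_q$-linear isomorphism, so that the rows become field elements.

\begin{defi} \label{devn} {\rm
The \emph{Vandermonde net} of $\bsalpha=(\alpha_1,\ldots,\alpha_s)\in\FF_{q^m}^s$ is obtained by taking $1,\alpha_1,\ldots,\alpha_1^{m-1}$ as the rows of $C^{(1)}$ and $\alpha_i,\alpha_i^2,\ldots,\alpha_i^m$ as the rows of $C^{(i)}$ for $2\le i\le s$.}
\end{defi}

Thus the Vandermonde net of $\bsalpha$ is a digital $(t,m,s)$-net precisely when the elements
\begin{equation} \label{eqrows}
\alpha_1^{j-1}\quad(1\le j\le d_1),\qquad \alpha_i^{j}\quad(2\le i\le s,\ 1\le j\le d_i)
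\end{equation}
are linearly independent over $\FF_q$ for every $\bd\in\NN_0^s$ with $|\bd|=m-t$.

Section~\ref{seex} contains the proof of the main theorem, followed by a comparison with earlier arguments. Section~\ref{seqp} is an independent supplement on the existence results \cite[Theorem~2 and Corollary~1]{HN}. Neither section takes any result from~\cite{HN} for granted.

\section{The explicit construction} \label{seex}

We recall the construction of \cite[Section~4]{HN}. Let $m\ge2$ and $s\le q+1$. Take an element $\theta\in\FF_{q^m}$ of degree $m$ over $\FF_q$ and distinct $c_2,\ldots,c_s\in\FF_q$. As $\theta\notin\FF_q$, we may put
\begin{equation} \label{eqal}
\alpha_1=\theta,\qquad \alpha_i=(\theta+c_i)^{-1}\quad(2\le i\le s).
\end{equation}

\begin{theorem}[Hofer and Niederreiter] \label{thec}
For every prime power $q$, every $m\ge2$, and $1\le s\le q+1$, the Vandermonde net given by~\eqref{eqal} is a digital $(0,m,s)$-net over $\FF_q$.
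\end{theorem}

\begin{proof}
For $|\bd|=m$, let $V(\bd)$ be the $\FF_q$-span of the $m$ elements~\eqref{eqrows}. It suffices to show that $V(\bd)=\FF_{q^m}$, and we use induction on $m-d_1$. If $d_1=m$, then the elements form the basis $1,\theta,\ldots,\theta^{m-1}$.

Otherwise, choose $r\ge2$ with $d_r\ge1$ and multiply the elements~\eqref{eqrows} by $\theta+c_r$. Since $(\theta+c_r)\alpha_i=(c_r-c_i)\alpha_i+1$ for $i\ge2$, the subspace $U=(\theta+c_r)V(\bd)$ contains
$$
\begin{array}{ll}
1,\alpha_r,\ldots,\alpha_r^{d_r-1}, & \\[1mm]
\theta^j+c_r\theta^{j-1} & \quad(1\le j\le d_1),\\[1mm]
(c_r-c_i)\alpha_i^j+\alpha_i^{j-1} & \quad(i\ne1,r,\ \ 1\le j\le d_i).
\end{array}
$$
Starting from $1\in U$, the second line gives $\theta,\ldots,\theta^{d_1}\in U$ one after another. The third line gives $\alpha_i,\ldots,\alpha_i^{d_i}\in U$ in the same way, because $c_r\ne c_i$. Hence $U\supseteq V(\bd')$, where $\bd'$ arises from $\bd$ by raising $d_1$ by $1$ and lowering $d_r$ by $1$. The induction hypothesis yields $U=\FF_{q^m}$, and so $V(\bd)=\alpha_rU=\FF_{q^m}$.
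\end{proof}

For example, if $m=s=3$ and $\bd=(1,1,1)$, then the proof passes through the spans
$$
\langle 1,\alpha_2,\alpha_3\rangle\ \xrightarrow{\ \cdot(\theta+c_3)\ }\ \langle 1,\theta,\alpha_2\rangle\ \xrightarrow{\ \cdot(\theta+c_2)\ }\ \langle 1,\theta,\theta^2\rangle=\FF_{q^3}.
$$

\begin{remark} \label{reco} {\rm
The two earlier proofs known to us have the same two stages. A linear relation is first lifted to an identity in an indeterminate $x$, and this identity is then shown to be trivial. In~\cite{HN}, the first stage consists of clearing denominators, introducing $s$ auxiliary polynomials, and bounding a degree. The second consists of a coprimality argument modulo each $(x+c_r)^{d_r}$, another comparison of degrees, and a final step for the polynomial part. In the version for sequences \cite[Section~2]{HNseq}, the first stage uses the vanishing of the Riemann-Roch space of a divisor of negative degree, and the second uses valuations. The proof above needs neither stage. It stays in $\FF_{q^m}$, and its only calculation is one multiplication. For a further account of Vandermonde nets and sequences we refer to~\cite{HN16}.}
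\end{remark}

\begin{remark} \label{recl} {\rm
The functions $x^{j-1}$ and $(x+c_i)^{-j}$ are those of the classical partial fraction expansion, from which Theorem~\ref{thec} can also be deduced. That route, however, leaves the work to the partial fraction theorem, whereas the induction above is complete as it stands. The same functions underlie the Cauchy-Vandermonde determinants of rational interpolation~\cite{CM}. The idea of removing poles by multiplying with linear factors is familiar as well, for instance from the reduction of rational Krylov spaces to ordinary ones (see \cite[Section~4]{CMVW}). Our contribution is to use it, one factor at a time, as an induction on $\bd$.}
\end{remark}

\begin{remark} \label{rered} {\rm
The proof uses only two facts about $\theta$: the powers $1,\theta,\ldots,\theta^{m-1}$ form a basis, and the $\theta+c_i$ are invertible. It therefore applies unchanged to the residue class $\theta$ of $x$ in $\FF_q[x]/(f)$, where $f$ is any polynomial of degree $m$ with $f(-c_i)\ne0$ for $2\le i\le s$. This is the setting of \cite[Remark~5]{HN}. If $f$ is a power of an irreducible polynomial, we recover the rank condition behind \cite[Theorem~1]{HNseq} for the functions $x^{j-1}$ and $(x+c_i)^{-j}$.}
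\end{remark}

\section{Existence results in arbitrary dimensions} \label{seqp}

In this section $s,m\in\NN$ are arbitrary, and $\sigma$ is an integer with $1\le\sigma\le m$. For a matrix $\bk=(k_{ij})\in\FF_q^{s\times\sigma}$, let $v_i(\bk)$ be the position of the last nonzero entry in row $i$, with $v_i(\bk)=0$ for a zero row, and put $w(\bk)=\sum_{i=1}^s v_i(\bk)$. Let $K$ be the set of nonzero $\bk$ with $w(\bk)\le\sigma$. To $\bk\in K$ we attach the nonzero polynomial
$$
P_{\bk}(x_1,\ldots,x_s)=\sum_{j=1}^{\sigma}k_{1j}x_1^{j-1}+\sum_{i=2}^s\sum_{j=1}^{\sigma}k_{ij}x_i^j .
$$
By~\eqref{eqrows}, the Vandermonde net of $\bsalpha$ is a digital $(m-\sigma,m,s)$-net if and only if $P_{\bk}(\bsalpha)\ne0$ for all $\bk\in K$. In~\cite{HN} this condition is written $\varrho(\bsalpha)\ge\sigma$.

Permuting the rows maps $K$ onto itself. Therefore
$$
\Gamma_q(s,\sigma):=\sum_{\bk\in K}v_i(\bk)=\frac1s\sum_{\bk\in K}w(\bk)
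$$
does not depend on $i$. We first compare this number with the quantity used in \cite[Theorem~2]{HN}. After the substitution $l=s-d$, $w=n+l$ in its definition there, that quantity reads
\begin{equation} \label{eqde}
\Delta_q(s,\sigma)=\sum_{w=1}^{\sigma}\sum_{l=1}^{s}\binom{s}{l}\binom{w-1}{l-1}(q-1)^lq^{w-l}\left\lfloor\frac wl\right\rfloor .
\end{equation}

\begin{lemma} \label{leco}
We have $\Gamma_q(s,\sigma)\le\Delta_q(s,\sigma)$.
\end{lemma}

\begin{proof}
Fix $w$ with $1\le w\le\sigma$ and put $y=1-1/q$, $a_l=\binom sl\binom{w-1}{l-1}$, and $b_l=\binom{s-1}{l}\binom{w-1}{l}$. There are $a_l$ vectors $(v_1,\ldots,v_s)\in\NN_0^s$ with sum $w$ and exactly $l$ nonzero entries, and each belongs to $(q-1)^lq^{w-l}=q^wy^l$ matrices $\bk$. So the contribution of $w$ to $\Delta_q(s,\sigma)-\Gamma_q(s,\sigma)$ is $q^w\sum_{l=1}^s e_ly^l$, where $e_l=a_l(\lfloor w/l\rfloor-w/s)$. Now $e_1=(s-1)w\ge b_1$, and for $2\le l\le s$ we have
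$$
e_l\ge a_l\Big(\frac wl-1-\frac ws\Big)=a_l\,\frac{(s-l)(w-l)}{sl}-a_l\,\frac ls=b_l-b_{l-1}.
$$
Since $b_s=0$, we obtain $\sum_{l=1}^s e_ly^l\ge\sum_{l=1}^{s-1}b_l(y^l-y^{l+1})\ge0$.
\end{proof}

As in~\cite{HN}, we exclude bad parameters by counting roots. We do this for one coordinate at a time, in the manner of the Gilbert-Varshamov argument and of the component-by-component search which \cite[Section~5]{HN} applies to the discrepancy.

\begin{theorem} \label{thex}
Suppose that $\Gamma_q(s,\sigma)<q^m$, which holds in particular if $\Delta_q(s,\sigma)<q^m$. Then the Vandermonde net of some $\bsalpha\in\FF_{q^m}^s$ is a digital $(m-\sigma,m,s)$-net over $\FF_q$.
\end{theorem}

\begin{proof}
The assertion about $\Delta_q(s,\sigma)$ is Lemma~\ref{leco}. We choose $\alpha_1,\ldots,\alpha_s$ in turn. At step $i$, consider the $P_{\bk}$ in which $x_i$ is the last variable that occurs. No monomial involves two variables, so substituting $\alpha_1,\ldots,\alpha_{i-1}$ leaves a nonconstant polynomial in $x_i$ of degree at most $v_i(\bk)$. Together these polynomials have at most $\Gamma_q(s,\sigma)<q^m$ roots, and we take an $\alpha_i\in\FF_{q^m}$ that is none of them. A polynomial $P_{\bk}$ that is treated at no step is a nonzero constant. Hence $P_{\bk}(\bsalpha)\ne0$ for all $\bk\in K$.
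\end{proof}

\begin{coro} \label{coex}
For every prime power $q$ and all $s,m\in\NN$, some Vandermonde net is a digital $(t,m,s)$-net over $\FF_q$ with $t\le\lceil s\log_q m\rceil$.
\end{coro}

\begin{proof}
Put $\sigma=m-\lceil s\log_qm\rceil$. If $\sigma\le0$, then $t=m$ will do. Otherwise, a matrix $\bk\in K$ with $v_1(\bk)\ge1$ has $v_i(\bk)\in\{0,\ldots,\sigma-1\}$ for $2\le i\le s$. Once these $s-1$ values are fixed, its nonzero entries are confined to $\sigma$ positions. There are thus fewer than $\sigma^{s-1}q^\sigma$ such matrices, each with $v_1(\bk)\le\sigma$. We conclude that $\Gamma_q(s,\sigma)<\sigma^sq^\sigma\le m^sq^\sigma\le q^m$, and Theorem~\ref{thex} applies.
\end{proof}

\begin{remark} \label{regap} {\rm
The bound obtained from \cite[Corollary~1]{HN} is $t\le\lceil s\log_qm\rceil+3$. The argument above also closes a small gap in the proof of \cite[Theorem~2]{HN} in its arXiv version. There an equation $\sum_i h_i(\alpha_i)=0$ is solved for the variable of a nonzero $h_j$ of small degree, which is not possible if $j=1$ and $h_1$ is constant. For example, with $q=s=2$ and $m=4$, the equation $1+\alpha_2+\alpha_2^2=0$ has $2q^m$ solutions $(\alpha_1,\alpha_2)$, whereas that estimate allows only $q^m$. Theorem~\ref{thex} shows that the statement itself is correct.}
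\end{remark}

\end{document}
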